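\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}^n_{r_1 r_2}}
\newcommand{\LM}{\mathrm{LM}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\height}{ht}

\title[Degree bounds for the Gelfand--Cetlin degeneration]{Degree bounds for the Gelfand--Cetlin degeneration of Kronecker moduli spaces}
\author{Claude}
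\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalashnikov constructed a Gelfand--Cetlin toric degeneration of Kronecker moduli spaces, and asked how far its polytope must be dilated to become a lattice polytope. We determine the order of growth in the number of arrows, for every dimension vector. Apart from Grassmannians and the dimension vector $(2,2)$, the degree of the SAGBI basis grows exponentially and the dilation factor grows doubly exponentially. For coprime dimension vectors, the Gorenstein index of the toric fibre then also grows doubly exponentially. We extend the lower bounds to other term orders, including Kalashnikov's block diagonal matching fields.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Much of the usefulness of the Gelfand--Cetlin degeneration of the Grassmannian \cite{GL} comes from its simplicity. The SAGBI basis lies in degree one, the moment polytope is a lattice polytope, and the toric fibre is Gorenstein. Building on work with Heuberger \cite{HK}, Kalashnikov \cite{K} extended this degeneration to Kronecker moduli spaces. In this paper, we measure how far the extension is from having these three properties.

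The Kronecker moduli space with $n$ arrows and dimension vector $(r_1,r_2)$ is
\[\K=\Proj R,\qquad R=\CC[\Mat(r_2\times r_1)^{\oplus n}]^{\SL(r_1)\times\SL(r_2)}.\]
We grade $R$ by \emph{height}, which is the polynomial degree divided by $\lcm(r_1,r_2)$. By \cite{K}, the ring $R$ has a finite SAGBI basis indexed by primitive semi-standard linked pairs of tableaux. The resulting toric variety $X_F$ is defined by the normal fan of a rational polytope $P^n_{r_1r_2}$, the intersection of two scaled Gelfand--Cetlin polytopes. Two numbers measure the complexity of this degeneration:
\begin{enumerate}
\item the largest height $h(n)$ of a primitive pair;
\item the least positive integer $k(n)$ such that $k(n)P^n_{r_1r_2}$ is a lattice polytope.
\end{enumerate}
The problem of bounding $k(n)$ is posed in \cite[\S 3]{K}. In the examples computed there, no generator has height above $3$. Moreover, by Weyl's polarization theorem \cite{Weyl}, the ring $R$ itself is generated in heights bounded independently of $n$. Our first result shows that the degeneration behaves very differently. The constants implied by $\Theta$ depend only on $r_1$ and $r_2$.

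\begin{thm}[see Theorem \ref{thm:main}]
Fix $r_1,r_2$, set $t=(r_1-1)(r_2-1)$, and let $n\to\infty$.
\begin{enumerate}
\item If $t=0$, then $h(n)=k(n)=1$.
\item If $t=1$, then $h(n)=\Theta(n)$ and $\log k(n)=\Theta(n)$.
\item If $t\geq2$, then $\log h(n)=\Theta(n)$ and $\log\log k(n)=\Theta(n)$.
\end{enumerate}
\end{thm}

The first case is the classical case of Grassmannians. The lower bounds in the other two cases come from explicit vertices of $P^n_{r_1r_2}$, whose denominators run through long arithmetic progressions. For example, for the dimension vector $(2,3)$ and $n\geq 12s+2$, every odd number up to $2^s$ divides $k(n)$.

The candidate mirrors in \cite{HK,K} are written down from toric degenerations that are Gorenstein and terminal. The next result limits the reach of that method.

\begin{thm}[see Proposition \ref{prop:index} and Corollary \ref{cor:index}]
Let $r_1,r_2\geq2$ be coprime. The Gorenstein index of the Gelfand--Cetlin degeneration of $\K$ is
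\[\frac{k(n)}{\gcd(k(n),n)}=\exp\exp\Theta(n).\]
In particular, the degeneration is Gorenstein for only finitely many $n$.
\end{thm}

For $\mathrm{K}^4_{23}$, a Gorenstein degeneration is obtained in \cite{K} by passing to a block diagonal matching field. In Theorem \ref{thm:MF} we show that these degenerations obey the same lower bounds, so that this remedy fails for large $n$. We also treat gradings built from a generic coherent matching field at each of the two vertices.

The closest earlier results concern Gelfand--Cetlin polytopes with fixed content. De Loera and McAllister \cite{DM} showed that their vertices have unbounded denominators. Howard and McAllister \cite{HM} constructed a vertex whose denominator is an exponentially large power of $2$, for the moduli space of points in the plane, and contrasted this with the small generating degree of the coordinate ring. The idea of propagating a linear recurrence through a chain of tight inequalities is present in their work. Here the content is free, and the recurrence comes instead from the interaction of the two linked tableaux. The primitive pairs for $r_1=r_2=2$ were described explicitly in \cite{HK}.

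Our results do not cover every term order, and we do not decide whether $\K$ always has some other Gorenstein toric degeneration.

\subsection*{Plan of the paper}
In \S\ref{sec:review}, we fix notation and recall what we need about semi-invariants and linked tableaux. In \S\ref{sec:main}, we construct the vertices, prove the matching upper bounds, and compute the Gorenstein index. Matching fields are treated in \S\ref{sec:matching}, and \S\ref{sec:examples} works out the dimension vector $(2,3)$.

\section{Semi-invariants and linked pairs of tableaux}\label{sec:review}
\subsection{Kronecker moduli}
Let $A_i=[x^i_{jk}]$, for $1\leq i\leq n$, be generic $r_2\times r_1$ matrices, so that $R\subset\CC[x^i_{jk}]$. We call $i$ the \emph{arrow}, $j$ the \emph{row} and $k$ the \emph{column} of the variable $x^i_{jk}$. For $v\in\RR^{nr_1r_2}$, set
\[\height(v)=\frac{1}{\lcm(r_1,r_2)}\sum_{i,j,k}v^i_{jk}.\]

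\begin{thm}[{\cite[Corollary 5.2]{FRS}, \cite[\S 2.2]{K}}]\label{thm:fano}
Suppose that $\gcd(r_1,r_2)=1$, $n\geq3$ and $\dim\K>0$. Then $\K$ is a smooth Fano variety. Its Picard group is generated by an ample line bundle $L$, its anticanonical bundle is $L^n$, and $R=\bigoplus_{d\geq0}H^0(\K,L^d)$.
\end{thm}

\subsection{SAGBI bases and their polytopes}
For a term order $\prec$ on $\CC[x^i_{jk}]$, let $S_\prec\subset\ZZ^{nr_1r_2}$ be the semigroup of exponents of leading monomials $\LM(f)$, for $0\neq f\in R$. Let $C_\prec$ be the cone that it spans, and let $P_\prec$ be the slice of $C_\prec$ at height one. The number of elements of $S_\prec$ of height $d$ is $\dim R_d$. A subset of $R$ is a SAGBI basis if its leading exponents generate $S_\prec$.

Suppose that $S_\prec$ is finitely generated. We write $h_\prec$ for the largest height of a minimal generator, and $k_\prec$ for the least common multiple of the denominators of the vertices of $P_\prec$. We will use the following observation. If $v\in S_\prec$ has coprime entries and spans an extremal ray of $C_\prec$, then $v$ is a minimal generator, and $v/\height(v)$ is a vertex of $P_\prec$ with denominator $\height(v)$. So for such a $v$,
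\begin{equation}\label{eq:observation}
\height(v)\leq h_\prec\qquad\text{and}\qquad \height(v)\mid k_\prec.
\end{equation}

Placing the $A_i$ side by side gives the \emph{horizontal matrix}, of size $r_2\times nr_1$. Stacking them gives the \emph{vertical matrix}, of size $nr_2\times r_1$. A term order is \emph{diagonal} if it selects the diagonal term of every maximal minor of these two matrices. Our lower bounds need less than this.

\begin{mydef}
Let $I\subset\{1,\dots,n\}$. A term order is \emph{diagonal on $I$} if it selects the diagonal term of every maximal minor of the horizontal (respectively, vertical) matrix whose columns (respectively, rows) are taken from distinct matrices $A_i$ with $i\in I$.
\end{mydef}

We also use the classical fact that the maximal minors of a generic matrix with $r$ rows form a SAGBI basis of its ring of $\SL(r)$-invariants, for any term order selecting their diagonal terms \cite[Chapter 11]{St}.

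\subsection{Linked pairs}
A \emph{linked pair} \cite{HK} consists of rectangular tableaux $T^+$ and $T^-$, with $r_2$ and $r_1$ rows, and a bijection between their boxes. The bijection must match a box labelled $ik$ in row $j$ of $T^+$ with a box labelled $ij$ in row $k$ of $T^-$. The \emph{exponent} $v$ of the pair records the number $v^i_{jk}$ of such boxes. The pair is \emph{semi-standard} if both tableaux are, for the lexicographic order on labels. A non-empty semi-standard pair is \emph{primitive} if its exponent is not the sum of the exponents of two non-empty semi-standard pairs.

Let $C^n_{r_1r_2}$ be the cone of vectors $v\geq0$ such that $\sum_{i,k}v^i_{jk}$ is independent of $j$, the sum $\sum_{i,j}v^i_{jk}$ is independent of $k$, and
\begin{equation}\label{eq:cone}
\sum_{(i',k')<(i,k)}v^{i'}_{jk'}\geq\sum_{(i',k')\leq(i,k)}v^{i'}_{j+1,k'},
\qquad
\sum_{(i',j')<(i,j)}v^{i'}_{j'k}\geq\sum_{(i',j')\leq(i,j)}v^{i'}_{j',k+1}
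\end{equation}
whenever the indices make sense. These inequalities express that the columns of $T^+$ and of $T^-$ increase strictly.

\begin{thm}[{\cite{HK}, \cite[Theorem 3.4]{K}}]\label{thm:K}
The lattice points of $C^n_{r_1r_2}$ are the exponents of semi-standard linked pairs. For a diagonal term order, they are exactly the elements of $S_\prec$.
\end{thm}

Thus for a diagonal order we have $P_\prec=P^n_{r_1r_2}$, $h_\prec=h(n)$ and $k_\prec=k(n)$.

\section{The main theorem}\label{sec:main}
\subsection{Walks}
We look for vertices among the monomials that use only one variable from each matrix.

\begin{mydef}
A \emph{walk} of length $\ell\leq n$ is a sequence of \emph{steps} $(j_i,k_i,m_i)$, $1\leq i\leq\ell$. Each step has a row $j_i\in\{1,\dots,r_2\}$, a column $k_i\in\{1,\dots,r_1\}$ and a multiplicity $m_i\in\ZZ_{>0}$. The \emph{exponent} of the walk is the exponent of $\prod_i(x^i_{j_ik_i})^{m_i}$.
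\end{mydef}

Given a walk and a vector $y\in\RR^\ell$, define
\[J_j(i;y)=\sum_{i'\leq i,\ j_{i'}=j}y_{i'},\qquad K_k(i;y)=\sum_{i'\leq i,\ k_{i'}=k}y_{i'}.\]
The walk is \emph{balanced} if $y=m$ satisfies
\begin{equation}\label{eq:walk}
J_j(i;y)\geq J_{j+1}(i;y),\qquad K_k(i;y)\geq K_{k+1}(i;y)
\end{equation}
for all $i\leq\ell$, $j<r_2$ and $k<r_1$, with equality throughout when $i=\ell$. A balanced walk is \emph{rigid} if the inequalities \eqref{eq:walk} that are equalities at $m$, viewed as linear equations in $y$, have solution space $\RR m$.

\begin{lem}\label{lem:walk}
Let $\prec$ be diagonal on $\{1,\dots,\ell\}$, and let $v$ be the exponent of a balanced walk of length $\ell$. Then $v\in S_\prec$. If the walk is rigid, then $v$ spans an extremal ray of $C_\prec$.
\end{lem}

\begin{proof}
For $i=1,\dots,\ell$ in turn, append $m_i$ boxes labelled $ik_i$ to row $j_i$ of $T^+$, append $m_i$ boxes labelled $ij_i$ to row $k_i$ of $T^-$, and link the new boxes. The walk is balanced and each step changes only one row of each tableau. Hence both tableaux are rectangular, and the arrows increase strictly down every column.

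Identify linked boxes. For a box $b$, write $i(b)$ for its arrow, $j(b)$ for its row in $T^+$, and $k(b)$ for its row in $T^-$. As in \cite{DZ,HK}, set
\[f=\sum_{\sigma,\tau}\sign(\sigma)\sign(\tau)\prod_b x^{i(b)}_{j(\sigma b),\,k(\tau b)},\]
where $\sigma$ and $\tau$ run over the permutations of the boxes that preserve the columns of $T^+$ and of $T^-$, respectively. For fixed $\tau$, the sum over $\sigma$ is, up to sign, a product of maximal minors of the horizontal matrix. For fixed $\sigma$, the sum over $\tau$ is, up to sign, a product of maximal minors of the vertical matrix. So $f\in R$.

Each of these minors uses distinct arrows. Therefore replacing $\sigma\neq1$ by $1$ strictly increases a monomial, and so does replacing $\tau\neq1$ by $1$. The term with $\sigma=\tau=1$ is thus the unique largest term, and its exponent is $v$.

Now let $f'\in R$ have leading monomial of the form $\prod_i(x^i_{j_ik_i})^{y_i}$. We claim that $y$ satisfies \eqref{eq:walk}. Grade the polynomial ring by the degrees in the columns of the horizontal matrix. This grading is preserved by $\SL(r_2)$. So the homogeneous component of $f'$ containing $\LM(f')$ is an $\SL(r_2)$-invariant. It has the same leading monomial, and it involves only column $k_i$ of $A_i$, for $i\leq\ell$. The order selects the diagonal terms of all maximal minors on these columns. It follows that $\LM(f')$ is a product of such diagonal terms. Each diagonal term has one variable in every row, with arrows increasing from one row to the next. This gives the inequalities for $J$. The vertical matrix gives those for $K$ in the same way.

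Finally, suppose that $v$ is a linear combination, with positive coefficients, of elements of $S_\prec$. These elements are non-negative vectors, so they are supported on the variables of the walk. By the claim they satisfy \eqref{eq:walk}, and so they satisfy with equality every inequality that is an equality at $m$. If the walk is rigid, they are all multiples of $v$.
\end{proof}

\subsection{Vertices with large denominators}
We now construct rigid walks. One tableau will force certain multiplicities to be equal, and the other will add them together. Recall that $t=(r_1-1)(r_2-1)$.

\begin{thm}\label{thm:vertices}
Let $r_1,r_2\geq2$, let $s\geq1$, and let $e_0,\dots,e_{s-1}$ be non-negative integers. Suppose that $\prec$ is diagonal on a set of at least
\[\ell=r_1+r_1(r_2-1)\Big(s+2\sum_{c=0}^{s-1}e_c\Big)\]
arrows. Then some $v\in S_\prec$ spans an extremal ray of $C_\prec$, has an entry equal to $1$, and satisfies
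\[\height(v)=\gcd(r_1,r_2)\sum_{c=0}^{s-1}(1+r_1e_c)\,t^c.\]
\end{thm}

\begin{proof}
After renumbering the arrows, we may assume that $\prec$ is diagonal on $\{1,\dots,\ell\}$. We build a walk out of \emph{blocks}. A block consists of $r_1$ consecutive steps of equal multiplicity, with columns $1,2,\dots,r_1$ in this order. Any concatenation of blocks satisfies the inequalities for $K$, and they are all equalities at the end of each block.

Say that the part of the walk built so far has \emph{surplus} $a$ if, at its end,
\[J_1-a=J_2=\dots=J_{r_2}.\]
We begin with an opening block whose steps all have row $1$ and multiplicity $1$. It leaves surplus $r_1$.

Suppose that the current surplus is $a>0$. Choose divisors $u_2,\dots,u_{r_2}$ of $a$ between $1$ and $r_1$. The \emph{stage} of type $(u_2,\dots,u_{r_2})$ consists of $r_2-1$ blocks, indexed by $j=2,\dots,r_2$ in this order. Block $j$ has multiplicity $a/u_j$. Its first $u_j$ steps have row $j$, and its remaining $r_1-u_j$ steps have row $1$.

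The first $u_j$ steps of block $j$ raise $J_j$ by $a$, which is exactly the amount by which $J_{j-1}$ exceeds $J_j$ at the start of that block. So the inequalities for $J$ hold throughout the stage, and
\begin{equation}\label{eq:tight}
J_{j-1}=J_j\quad\text{after the first $u_j$ steps of block $j$.}
\end{equation}
The stage raises each of $J_2,\dots,J_{r_2}$ by $a$, and it multiplies the surplus by
\[\sum_{j=2}^{r_2}\frac{r_1-u_j}{u_j}.\]
We use four types of stage:
\[
\begin{array}{c|c|c}
\text{name}&(u_2,\dots,u_{r_2})&\text{multiplier}\\ \hline
E&(1,1,\dots,1)&t\\
U&(1,r_1,\dots,r_1)&r_1-1\\
D&(r_1-1,r_1,\dots,r_1)&1/(r_1-1)\\
Z&(r_1,r_1,\dots,r_1)&0
\end{array}
\]
After the opening block, perform the stages
\[(UD)^{e_0}\,E\,(UD)^{e_1}\,E\cdots E\,(UD)^{e_{s-1}}\,Z\]
from left to right. A pair $UD$ does not change the surplus. So once $c$ stages of type $E$ have been completed, a stage of type $U$, $E$ or $Z$ is entered with surplus $r_1t^c$, and a stage of type $D$ is entered with surplus $(r_1-1)r_1t^c$. In particular, the required divisibilities hold. The final surplus is $0$, so the walk is balanced. It has $s+2\sum e_c$ stages, and hence length $\ell$.

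We check that the walk is rigid. Let $y$ satisfy all the equalities that hold at $m$. The equalities for $K$ at the ends of the blocks force $y$ to be constant on each block. For every block after the opening one, \eqref{eq:tight} expresses $u_j$ times this constant in terms of the values of $y$ on earlier blocks. So $y$ is determined by $y_1$, and $y=y_1m$.

By Lemma \ref{lem:walk}, the exponent $v$ of the walk lies in $S_\prec$ and spans an extremal ray. It has the entry $m_1=1$. The final value of $J_{r_2}$ is the sum of the surpluses with which the stages are entered, namely
\[\sum_{c=0}^{s-1}\big(r_1t^c+e_c(r_1t^c+(r_1-1)r_1t^c)\big)=r_1\sum_{c=0}^{s-1}(1+r_1e_c)t^c.\]
The degree of $v$ is $r_2$ times this number. Dividing by $\lcm(r_1,r_2)$ gives the stated height.
\end{proof}

\begin{cor}\label{cor:lower}
Suppose that $t\geq2$, that $S_\prec$ is finitely generated, and that $\prec$ is diagonal on a set of $\ell$ arrows. Let $s\geq1$.
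\begin{enumerate}
\item If $\ell\geq r_1+r_1(r_2-1)s$, then the number $1+t+\dots+t^{s-1}$ is at most $h_\prec$ and divides $k_\prec$.
\item If $\ell\geq r_1+r_1(r_2-1)(2t-1)s$, then every positive integer $q\leq t^s$ prime to $r_1$ divides $k_\prec$.
\end{enumerate}
In particular, there is a constant $\gamma>0$, depending only on $r_1$ and $r_2$, such that $\log h_\prec\geq\gamma\ell$ and $\log\log k_\prec\geq\gamma\ell$ for all large $\ell$.
\end{cor}

\begin{proof}
For (1), take all $e_c=0$ in Theorem \ref{thm:vertices} and use \eqref{eq:observation}. For (2), let the $e_c$ be the base $t$ digits of an integer $e$ with $0\leq e<t^s$. Then $s+2\sum e_c\leq(2t-1)s$, so $k_\prec$ is divisible by
\[(1+t+\dots+t^{s-1})+r_1e.\]
As $e$ varies, these numbers meet every residue class modulo $q$, so $q$ divides one of them. The last statement follows from Chebyshev's estimate that the product of the primes up to $x$ is $\exp\Theta(x)$.
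\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{prop:upper}
We have $h(n)\leq(nr_1r_2)^2\,8^{nr_1r_2}$, and $k(n)$ divides $\lcm(1,2,\dots,h(n))$. If $r_1=r_2=2$, then $h(n)\leq4n$.
\end{prop}

\begin{proof}
We introduce slack variables in \eqref{eq:cone}. Fix two consecutive rows of one of the tableaux, and number the possible labels $1,\dots,p$ in increasing order. Let $a_c$ and $b_c$ be the coordinates of $v$ counting label $c$ in the upper and in the lower row. The inequalities for these two rows, together with the equality of their lengths, are equivalent to the existence of $z_1,\dots,z_p\geq0$ with
\[z_c-z_{c-1}=a_{c-1}-b_c\qquad(1\leq c\leq p+1),\]
where $z_0=z_{p+1}=a_0=b_{p+1}=0$. The $z_c$ are integral linear functions of $v$.

Doing this for all pairs of consecutive rows identifies $C^n_{r_1r_2}$, together with its lattice points, with a cone $\{w\geq0:Bw=0\}$. The matrix $B$ has at most $3nr_1r_2$ columns and has entries in $\{0,\pm1\}$. Each slack variable occurs in two equations, and each coordinate of $v$ in at most four. By Hadamard's inequality, every minor of $B$ has absolute value at most $8^{nr_1r_2}$. By Cramer's rule, the same bound holds for the entries of the primitive lattice vector on any extremal ray.

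By Carath\'eodory's theorem, the exponent of a primitive pair is a non-negative combination of at most $nr_1r_2$ such vectors. No coefficient exceeds $1$, since otherwise we could split off that vector. So each of the $nr_1r_2$ entries of the exponent is at most $nr_1r_2\,8^{nr_1r_2}$, which gives the bound on $h(n)$. The denominator of a vertex of $P^n_{r_1r_2}$ is the height of the primitive lattice vector on its ray, and this is at most $h(n)$. The statement on $k(n)$ follows.

If $r_1=r_2=2$, then every column of $B$ has exactly two non-zero entries. Regard the equations as the nodes of a graph and the variables as its edges, with a sign at each end of each edge. Given a non-negative integral solution $w$, take $w_\epsilon$ copies of each edge $\epsilon$, and at each node match the positive ends with the negative ends. This divides the copies into closed trails, each of which gives a solution. If $w$ comes from a primitive pair, there is only one trail. It cannot cross two copies of an edge in the same direction, as it could then be cut into two closed trails. Hence $w_\epsilon\leq2$ for all $\epsilon$. The exponent has $4n$ entries, so its degree is at most $8n$ and its height is at most $4n$.
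\end{proof}

\begin{thm}\label{thm:main}
Fix $r_1,r_2$ and let $n\to\infty$. If $t=0$, then $h(n)=k(n)=1$. If $t=1$, then $h(n)=\Theta(n)$ and $\log k(n)=\Theta(n)$. If $t\geq2$, then $\log h(n)=\Theta(n)$ and $\log\log k(n)=\Theta(n)$.
\end{thm}

\begin{proof}
If $t=0$, then $\K$ is a Grassmannian, and the maximal minors are a SAGBI basis in height one. In the other cases the upper bounds follow from Proposition \ref{prop:upper} and Chebyshev's estimate $\log\lcm(1,\dots,x)=\Theta(x)$. For $t\geq2$, the lower bounds are Corollary \ref{cor:lower} with $\ell=n$. For $t=1$, we have $r_1=r_2=2$. Theorem \ref{thm:vertices} with all $e_c=0$ then gives a vertex of denominator $2s$ whenever $2s+2\leq n$. So $h(n)\geq n-3$, and $\lcm(1,\dots,\lfloor n/2\rfloor-1)$ divides $k(n)$.
\end{proof}

\subsection{Applications to mirror symmetry}
In \cite{HK,K}, a candidate mirror to $\K$ is a Laurent polynomial supported on the convex hull of the primitive ray generators of the degenerate toric Fano variety. This polytope is reflexive exactly when the toric variety is Gorenstein. We now show that $k_\prec$ decides when that happens.

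Call $\prec$ \emph{normal} if $S_\prec$ is finitely generated and equal to $C_\prec\cap\ZZ^{nr_1r_2}$. Diagonal orders are normal by Theorem \ref{thm:K}. For a normal order, $\K$ degenerates to the toric variety $X_F$, where $F$ is the normal fan of $P_\prec$. The first step of the following proof is Stanley's argument for recognizing Gorenstein domains by their Hilbert series \cite{Stanley}.

\begin{prop}\label{prop:index}
Under the hypotheses of Theorem \ref{thm:fano}, let $\prec$ be a normal term order. Then $X_F$ is a $\mathbb{Q}$-Gorenstein Fano variety of Gorenstein index $k_\prec/\gcd(k_\prec,n)$.
\end{prop}

\begin{proof}
Let $N=\dim\K$. Let $M$ be the lattice of integral points in the span of $C_\prec$, and $M_0$ its sublattice of height zero. As $R_d\neq0$ for all large $d$, we can write $M=M_0\oplus\ZZ y_1$ with $\height(y_1)=1$.

The ring $R$ is Cohen--Macaulay \cite{HR}, and its canonical module is $R(-n)$ by Theorem \ref{thm:fano}. So its Hilbert series satisfies $(-1)^{N+1}H(1/z)=z^nH(z)$. By Ehrhart reciprocity, $C_\prec$ has $\dim R_{d-n}$ relatively interior lattice points of height $d$. In particular there is one such point $w$ of height $n$. Counting shows that the relatively interior lattice points are exactly the points of $w+S_\prec$.

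Let $\phi\in M^\vee$ be the primitive inner normal of a facet of $C_\prec$. Some relatively interior lattice point has $\phi=1$: take any lattice point with $\phi=1$, and add a large multiple of a lattice point in the relative interior of the facet. It follows that $\phi(w)=1$.

Next we show that $\phi$ is primitive on $M_0$. Write $\phi(M_0)=q_\phi\ZZ$ with $q_\phi\geq1$. Then $\phi(y_1)$ is prime to $q_\phi$. So the facet has no lattice points of height $d$ unless $q_\phi\mid d$. When $q_\phi\mid d$, it has $c_\phi d^{N-1}+O(d^{N-2})$ of them, for some constant $c_\phi>0$. Counting the lattice points on the boundary of $C_\prec$ gives
\[\dim R_d-\dim R_{d-n}=d^{N-1}\sum_{\phi:\ q_\phi\mid d}c_\phi+O(d^{N-2}).\]
Since $L$ is a line bundle, the left side is a polynomial in $d$ for large $d$. Comparing values of $d$ divisible by every $q_\phi$ with values prime to every $q_\phi$, we find that every $q_\phi$ equals $1$.

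The restrictions $\phi|_{M_0}$ are therefore the primitive ray generators of $F$, and
\[nP_\prec-w=\{y\in M_0\otimes\RR:\ \phi(y)\geq-1\text{ for all }\phi\}\]
is the polytope of $-K_{X_F}$. Its normal fan is $F$, so $-K_{X_F}$ is $\mathbb{Q}$-Cartier and ample. The multiple $-aK_{X_F}$ is Cartier exactly when $anP_\prec$ is a lattice polytope, that is, when $k_\prec\mid an$.
\end{proof}

Combining this with Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:index}
Fix coprime $r_1,r_2\geq2$. The Gelfand--Cetlin degeneration of $\K$ has Gorenstein index $\exp\exp\Theta(n)$. Its ray generators span a reflexive polytope for only finitely many $n$.
\end{cor}

Since $\dim\K=nr_1r_2-r_1^2-r_2^2+1$, the index is doubly exponential in the dimension, although the general fibre is smooth.

\section{Matching fields}\label{sec:matching}
In \cite[\S 4]{K}, further degenerations are constructed from gradings $[c^i_{jk}]$ of the polynomial ring, which induce matching fields on the horizontal and vertical matrices. Any grading can be refined to a term order. If the grading satisfies the hypotheses of \cite[Theorem 4.3]{K}, then the proof given there shows that this term order is normal. We consider two families of gradings.

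The first is the \emph{block diagonal} grading of \cite[Definition 5.3]{K}, for $r_1=2\leq r_2$. It is obtained from $c^i_{jk}=jk(r_2+1)^{i-1}$ by changing the weights in the first two rows of $A_1$.

The second consists of the \emph{separable} gradings
\[c^i_{jk}=a^i_j+b^i_k.\]
Here we require that for $j\neq j'$ the $n$ numbers $a^i_{j'}-a^i_j$ are distinct, and likewise for $b$. Generic $a$ and $b$ satisfy this. They define coherent matching fields on an $r_2\times n$ matrix and on an $r_1\times n$ matrix, which need not be related to each other.

\begin{thm}\label{thm:MF}
Fix $r_1,r_2$ with $t\geq2$. There are constants $\gamma,\delta>0$ with the following property. Let $n$ be large, and let $\prec$ be a term order for which $R$ has a finite SAGBI basis.
\begin{enumerate}
\item If $\prec$ refines the block diagonal grading, then $\log h_\prec$ and $\log\log k_\prec$ are at least $\gamma n$.
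\item If $\prec$ refines a separable grading, then $\log h_\prec$ and $\log\log k_\prec$ are at least $\gamma n^\delta$.
\end{enumerate}
In either case, if $\gcd(r_1,r_2)=1$ and $\prec$ is normal, then the toric fibre is not Gorenstein.
\end{thm}

\begin{proof}
By Corollary \ref{cor:lower}, the bounds follow once we find a large set of arrows on which $\prec$ is diagonal. The last statement then follows from Proposition \ref{prop:index}, because $k_\prec>n$ for large $n$.

In case (1), take $I=\{2,\dots,n\}$. For $i<i'$ and $1\leq u,u'\leq r_2$, we have $u(r_2+1)^{i-1}<u'(r_2+1)^{i'-1}$. By the rearrangement inequality, $\prec$ is diagonal on $I$.

In case (2), recall that any sequence of $n$ distinct real numbers has a monotone subsequence of length at least $\sqrt n$ \cite{ES}. Apply this in turn to the $\nu=\binom{r_1}{2}+\binom{r_2}{2}$ sequences $a^i_{j'}-a^i_j$ and $b^i_{k'}-b^i_k$. We obtain a set $I$ of size at least $n^\delta$, with $\delta=2^{-\nu}$, on which all of them are strictly monotone.

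Declare that $j$ precedes $j'$ if $a^i_{j'}-a^i_j$ increases on $I$. This is a total order on the rows, because a sum of increasing sequences is increasing. Order the columns in the same way, using $b$. Permuting rows and columns preserves $R$, so we may assume that these are the standard orders. In a maximal minor of the horizontal matrix, $b$ contributes equally to all terms. If the minor uses distinct arrows from $I$, then undoing an inversion strictly increases the contribution of $a$. So the diagonal term leads. The vertical matrix is treated in the same way, and hence $\prec$ is diagonal on $I$.
\end{proof}

\section{Examples}\label{sec:examples}
In this section $(r_1,r_2)=(2,3)$, so that $t=2$.

\begin{eg}[$\mathrm{K}^{10}_{23}$]
Take $s=2$ and $e_0=e_1=0$ in Theorem \ref{thm:vertices}. The walk consists of the opening block, one stage $E$ and one stage $Z$:
\[
\begin{array}{c|cc|cccc|cccc}
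i&1&2&3&4&5&6&7&8&9&10\\ \hline
j_i&1&1&2&1&3&1&2&2&3&3\\
k_i&1&2&1&2&1&2&1&2&1&2\\
m_i&1&1&2&2&2&2&2&2&2&2
\end{array}
\]
Recording only the arrow in each label, the linked pair is
\[
T^+=\begin{bmatrix}
1&2&4&4&6&6\\
3&3&7&7&8&8\\
5&5&9&9&10&10
\end{bmatrix},\qquad
T^-=\begin{bmatrix}
1&3&3&5&5&7&7&9&9\\
2&4&4&6&6&8&8&10&10
\end{bmatrix}.
\]
The tableau $T^-$ imposes $y_{2c-1}=y_{2c}$ for $c=1,\dots,5$. The tableau $T^+$ imposes
\[y_3=y_1+y_2,\qquad y_5=y_3,\qquad y_7+y_8=y_4+y_6,\qquad y_9+y_{10}=y_7+y_8.\]
Together these equations cut out the line spanned by $m$. The pair has $18$ boxes, so it gives a vertex with denominator $3$.
\end{eg}

\begin{eg}[$\mathrm{K}^{4}_{23}$]
By \cite[Example 5.8]{K}, the block diagonal grading for $n=4$ has generators only in heights $1$ and $2$, and its polytope is not a lattice polytope. So $k_\prec=2$. Since $2$ divides $n$, Proposition \ref{prop:index} recovers the fact, computed there, that the toric fibre is Gorenstein.
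\end{eg}

\begin{eg}[$\mathrm{K}^{n}_{23}$]
Let $n\geq14$ and $s=\lfloor(n-2)/4\rfloor\geq3$. By Corollary \ref{cor:lower}, there is a primitive pair of height at least $2^s-1$, and $k(n)$ is divisible by the coprime numbers $2^s-1$ and $2^{s-1}-1$. Their product exceeds $4s+6$, and hence exceeds $n$. So the Gelfand--Cetlin degeneration of $\mathrm{K}^n_{23}$ is not Gorenstein for any $n\geq14$. The same argument with $s=\lfloor(n-3)/4\rfloor$ shows that, for $n\geq15$, no normal term order refining the block diagonal grading gives a Gorenstein degeneration.
\end{eg}

\end{document}
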